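\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\tensor}{\otimes}
\newcommand{\astred}{\mathbin{\overline{\ast}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title{\textbf{Trees, set partitions,\\ and free Lie algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Patras and Schocker identified increasing trees with set compositions,
and proved that planar trees span a Hopf subalgebra of the cocommutative
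Hopf algebra of increasing trees, isomorphic to the enveloping algebra
of a free Lie algebra. We give a short, self-contained proof by writing
down the isomorphism. It is a sum over set partitions, without signs or
denominators, and its compatibility with the product and the coproduct
is checked term by term. As a consequence, the theorem holds over the
integers and over every commutative ring.
\end{abstract}

\section*{Introduction}

The linear span of set compositions is a cocommutative Hopf algebra, in
which one multiplies by shifted concatenation and comultiplies by
restricting to complementary subsets. In~\cite{PS08}, Patras and
Schocker showed that set compositions are the same as increasing planar
trees. They then showed that the \emph{left increasing} trees, of which
there is one for each planar tree, span a Hopf subalgebra, and that this
subalgebra is free and is the enveloping algebra of a free Lie algebra.

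Their proof has three ingredients beyond the bijection. The Hopf algebra
axioms come from the theory of twisted Hopf algebras~\cite{PR04,PS06}.
The stability of left increasing trees under the coproduct comes from a
study of leaf-to-root paths under contraction. The free Lie algebra
comes from~\cite[Lemma~22]{PR04}, which belongs to the
Cartier--Milnor--Moore theory and uses the convolution logarithm of the
identity, hence rational coefficients. Livernet~\cite{Liv10} later
obtained the result for set compositions by operadic methods, again with
the enveloping algebra statement in characteristic zero.

The aim of this article is to replace the first and the third ingredient
by a single formula, and the second by a remark on subsequences. No
structure theorem for Hopf algebras is needed, and no element has to be
proved primitive.

In Sections~\ref{S1} and~\ref{S2} we read increasing trees as words,
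and translate the product and the coproduct. The bijection with set
compositions is proved by splitting a word at its greatest letter. This
is the classical construction for permutations~\cite{Sta86}, and its
extension to words is also known; see Novelli and Thibon~\cite{NT06}.

Section~\ref{S3} contains the main step. We send a word to the sum of
its partitions into indecomposable subwords, and check that this is an
isomorphism onto a free algebra with primitive generators. The model is
the formula expressing moments through cumulants, together with its
analogue for graphs, where one sums over partitions into connected
subgraphs (see Schmitt~\cite{Sch94} for the commutative Hopf algebra of
graphs). Ordering the blocks by an extremal element is familiar from
noncommutative Bell polynomials~\cite{ELM14}.

Two earlier works are closest to this step. Lauve and
Mastnak~\cite{LM11} defined generators for the symmetric functions in
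noncommuting variables by an alternating sum, and proved them primitive
by a sign-reversing involution on quasi-shuffles. Foissy and
Patras~\cite{FP13} recovered Chapoton's rigidity theorem for shuffle
bialgebras from a projector built out of a half-shuffle and the
antipode. The generators which result from our isomorphism are of the
same kind. The simplification, which we have not seen elsewhere, is to
define the map from the combinatorial basis \emph{to} the free algebra
and to verify it directly. In this direction nothing cancels, and the
Hopf algebra axioms themselves come out as a consequence.

In Section~\ref{S4} we apply this to trees. The words of left increasing
trees turn out to be those which avoid the patterns $121$ and $231$.
These words already appear as representatives of planar trees
in~\cite{NT06}, in connection with another Hopf algebra; we include the
few lines of proof. The theorem of Patras and Schocker follows
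(Theorem~\ref{main}), as does its companion for binary trees and
permutations. The non-cocommutative Hopf algebra also studied
in~\cite{PS08} plays no part in these results and is not considered
here.

\section{Increasing trees and packed words}
\label{S1}

Write $[n]=\{1,\ldots,n\}$. A \emph{word} is a finite sequence of
positive integers. It is \emph{packed} if its set of letters is $[k]$
for some $k\ge0$. To \emph{pack} a word is to renumber its distinct
letters $1,2,\ldots$ in increasing order. We identify a set composition
$(P_1,\ldots,P_k)$ of $[n]$, that is, an ordered partition into
non-empty sets, with the packed word of length $n$ which has the letter
$i$ at the positions in $P_i$. Thus $(26,34,1,5)$ is the word $312241$.

A (planar, rooted) \emph{tree} is either the trivial tree $\eps$, which
has one leaf and no vertex, or a wedge $T=\bigvee(T_0,\ldots,T_m)$ with
$m\ge1$, in which the trees $T_0,\ldots,T_m$ are attached from left to
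right to a new root vertex. A \emph{branching} is a pair of adjacent
incoming edges at a vertex, so the root vertex of $T$ carries $m$
branchings. Branchings are listed from left to right: those of $T_0$,
the first root branching, those of $T_1$, the second root branching, and
so on.

A \emph{level function} $\lambda$ on $T$ assigns to each vertex a
positive integer, increasing strictly towards the root. The pair
$(T,\lambda)$ is an \emph{increasing tree} if the set of levels is $[k]$
for some $k\ge0$. The \emph{word} of $(T,\lambda)$ records, for each
branching from left to right, the level of its vertex. The word of
$\eps$ is the empty word $\emptyset$, and the word of a wedge is
\begin{equation}\label{split}
  w=w_0\,M\,w_1\,M\cdots M\,w_m,
\end{equation}
where $M$ is the level of the root vertex and $w_i$ is the word of $T_i$
with the levels it inherits. Every vertex carries a branching, so the
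letters of the word are exactly the levels of the tree.

\begin{theorem}[{\cite[Theorem~1]{PS08}}]\label{bijection}
Taking the word is a bijection from increasing trees with $n$ branchings
to packed words of length $n$, that is, to set compositions of $[n]$.
\end{theorem}

\begin{proof}
We show by induction on the length that every word comes from exactly
one tree with level function. The empty word comes from $\eps$ only. A
non-empty word has exactly one expression~\eqref{split} with $m\ge1$ and
with $M$ greater than all letters of all the $w_i$, since $M$ must be
its greatest letter. Each $w_i$ comes from exactly one
$(T_i,\lambda_i)$, and the wedge of these, with root level $M$, is the
unique preimage. Finally, $(T,\lambda)$ is an increasing tree precisely
when its word is packed.
\end{proof}

For example, $312241$ splits at $4$ into $3122$ and $1$. Continuing in
this way gives the tree $\bigvee(\bigvee(\eps,\bigvee(Y,\eps,\eps)),Y)$,
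where $Y=\bigvee(\eps,\eps)$. From now on we identify increasing trees
with their words.

\section{Product, coproduct and reduced words}
\label{S2}

Fix a commutative ring $K$ with identity, for instance $\Z$ or $\Q$. Let
$\TT_\bullet$ be the free $K$-module on the packed words, graded by
length. If $w$ is a packed word of length $n$ and $A\subseteq[n]$, the
\emph{contraction} $w|_A$ is obtained by keeping the letters at the
positions in $A$ and packing the result. On set compositions, this means
intersecting the blocks with $A$, discarding the empty ones, and
renumbering $A$ in increasing order. The restricted product and the
cosymmetrized coproduct of~\cite{PS08} therefore read as follows.

\begin{definition}
The product $u\astred v$ of two packed words is $u$ followed by $v$,
with the greatest letter of $u$ added to each letter of $v$. The empty
word is the identity. The coproduct of a packed word $w$ of length $n$
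is
$$
  \hat\delta(w)=\sum_{S\sqcup S'=[n]} w|_S\tensor w|_{S'},
$$
and the counit is the coefficient of the empty word.
\end{definition}

The product is clearly associative. For example, $21\astred 11=2133$ and
$$
  \hat\delta(212)=212\tensor\emptyset+(21+11+12)\tensor 1
  +1\tensor(21+11+12)+\emptyset\tensor 212 .
$$

A \emph{cut} of a packed word of length $n$ is an integer $p$ with
$0<p<n$ such that each of the first $p$ letters is smaller than each of
the others. A packed word is \emph{reduced} if it is non-empty and has
no cut.

\begin{lem}\label{factor}
Every packed word $w$ has a unique expression
$r_1\astred\cdots\astred r_l$, $l\ge0$, as a product of reduced words.
The $r_i$ are contractions of $w$.
\end{lem}

\begin{proof}
To write $w\ne\emptyset$ as a product of non-empty words is to divide it
at some of its cuts and pack the pieces. The cuts of the pieces are
exactly the unused cuts of $w$. So the pieces are all reduced if and
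only if all cuts are used.
\end{proof}

\begin{definition}
A set $\CC$ of packed words is \emph{closed} if it contains $\emptyset$
and is stable under products and contractions.
\end{definition}

If $\CC$ is closed, its linear span $K\CC$ is stable under $\astred$ and
$\hat\delta$. By Lemma~\ref{factor}, $\CC$ is the free monoid on the
reduced words which it contains.

\section{Set partitions and the enveloping algebra}
\label{S3}

Let $\CC$ be closed. Let $X_\CC$ be a set of noncommuting variables
$x_r$, one for each reduced word $r\in\CC$, the degree of $x_r$ being
the length of $r$. The free associative algebra $K\langle X_\CC\rangle$
is the enveloping algebra of the free Lie algebra on $X_\CC$, since the
two have the same universal property. Its coproduct $\Delta$ as an
enveloping algebra is the algebra map with
$\Delta(x_r)=x_r\tensor1+1\tensor x_r$. Thus $\Delta$ distributes the
factors of a monomial between the two sides of the tensor product in all
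possible ways, keeping their order on each side.

Let $w\in\CC$ have length $n$. A set partition of a subset of $[n]$ is
\emph{$w$-admissible} if $w|_A$ is reduced for each of its blocks $A$.
We always number the blocks so that $\min A_1<\cdots<\min A_k$. Define a
degree-preserving linear map $\Phi:K\CC\to K\langle X_\CC\rangle$ by
\begin{equation}\label{Phi}
  \Phi(w)=\sum_{\{A_1,\ldots,A_k\}} x_{w|_{A_1}}\cdots x_{w|_{A_k}},
\end{equation}
where the sum is over the $w$-admissible partitions of $[n]$. In
particular, $\Phi(\emptyset)=1$. For example,
\begin{gather*}
  \Phi(12)=x_1^2,\qquad \Phi(11)=x_{11}+x_1^2,\qquad
  \Phi(21)=x_{21}+x_1^2,\\
  \Phi(212)=x_{212}+x_{21}x_1+x_{11}x_1+x_1^3 .
\end{gather*}
The partition $\{\{1\},\{2,3\}\}$ is absent from the last sum because
$12$ is not reduced.

\begin{theorem}\label{iso}
For every closed set $\CC$, the triple $(K\CC,\astred,\hat\delta)$ is a
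graded connected cocommutative Hopf algebra, and $\Phi$ is a Hopf
algebra isomorphism onto $K\langle X_\CC\rangle$, the enveloping algebra
of the free Lie algebra on $X_\CC$. If $\CC\subseteq\DD$ are closed,
then $K\CC$ is a Hopf subalgebra of $K\DD$, and the inclusion
corresponds to the inclusion of generators $X_\CC\subseteq X_\DD$.
\end{theorem}

\begin{proof}
Let $w\in\CC$ have length $n$, and let $S\subseteq[n]$. Renumbering $S$
in increasing order and packing change neither the contractions to
subsets of $S$ nor the order of their minima. Hence $\Phi(w|_S)$ is the
sum~\eqref{Phi} taken over the $w$-admissible partitions of $S$.

\emph{Products.} Let $w=u\astred v$, with $u$ of length $p$. If $A$
meets both $[p]$ and its complement, then $w|_A$ has a cut. So a
$w$-admissible partition of $[n]$ is the same as a $w$-admissible
partition of $[p]$ together with one of $[n]\setminus[p]$. The blocks of
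the former come first. Therefore $\Phi(u\astred v)=\Phi(u)\Phi(v)$.

\emph{Coproducts.} A term of $\Delta\Phi(w)$ is obtained by choosing a
$w$-admissible partition of $[n]$, and then sending each block to the
left or to the right. A term of $(\Phi\tensor\Phi)\hat\delta(w)$ is
obtained by sending each element of $[n]$ to the left or to the right,
and then choosing a $w$-admissible partition of each side. These are the
same data, and in both cases the blocks on each side are multiplied in
the order of their minima. Therefore
$\Delta\Phi=(\Phi\tensor\Phi)\hat\delta$.

\emph{Bijectivity.} If $r$ is reduced, then $\Phi(r)$ is $x_r$ plus
monomials with at least two factors. So, for reduced words
$r_1,\ldots,r_l\in\CC$,
$$
  \Phi(r_1\astred\cdots\astred r_l)
  =x_{r_1}\cdots x_{r_l}+(\text{monomials with more than $l$ factors}).
$$
By Lemma~\ref{factor}, these products run once through $\CC$. In each
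degree, the matrix of $\Phi$ is thus a finite unitriangular matrix, and
is invertible over $K$.

Since $\Phi$ also preserves the unit and the counit, $K\CC$ inherits the
Hopf algebra axioms, the antipode and cocommutativity from
$K\langle X_\CC\rangle$. The last assertion holds because
formula~\eqref{Phi} does not depend on $\CC$.
\end{proof}

The set of all packed words is closed. This gives the following result,
which is~\cite[Corollary~11]{PS08} when $K=\Q$.

\begin{cor}\label{all}
The span $(\TT_\bullet,\astred,\hat\delta)$ of all increasing trees is a
cocommutative Hopf algebra, namely the enveloping algebra of the free
Lie algebra with one generator for each reduced word.
\end{cor}

We end this section with two comments, which are not used later. First,
the primitive generators $p_r=\Phi^{-1}(x_r)$ are easy to compute. Put
$p_w=0$ if $w$ is not reduced. Separating the first block in~\eqref{Phi}
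gives $w=\sum_{A\ni1}p_{w|_A}\astred w|_{[n]\setminus A}$ for $n\ge1$,
and then, by induction on $n$,
$$
  p_w=\sum(-1)^{k-1}\,w|_{B_1}\astred\cdots\astred w|_{B_k},
$$
summed over the set compositions $(B_1,\ldots,B_k)$ of $[n]$ with
$1\in B_1$. For example, $p_{212}=212-213-112+123$. This is the
counterpart for packed words of the formula of Lauve and
Mastnak~\cite{LM11}.

Second, the case $K=\Z$ does not follow from freeness and
cocommutativity alone. Consider $\Z\langle h_1,h_2,\ldots\rangle$ with
coproduct $h_n\mapsto\sum_{i+j=n}h_i\tensor h_j$, where $h_0=1$. The
element $ah_2+bh_1^2$ is primitive only if $a=-2b$, so $h_2$ is not in
the subalgebra generated by the primitive elements.

\section{Left increasing trees}
\label{S4}

It remains to realize trees as a closed set of words. A level function
on $T=\bigvee(T_0,\ldots,T_m)$ is \emph{left increasing} if its
restriction to each $T_i$ is left increasing and, for all $i<j$, every
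level in $T_i$ is smaller than every level in $T_j$. There is no
condition for $\eps$. Equivalently, the levels increase strictly when
the vertices are listed in \emph{postorder}: those of $T_0,\ldots,T_m$
in turn, each in postorder, and then the root vertex. Each tree $T$
therefore underlies exactly one increasing tree which is left
increasing, obtained by numbering its vertices $1,2,\ldots$ in
postorder. As in~\cite{PS08}, it is denoted by $\Inc(T)$. Let $\LL$ be
the set of these \emph{left increasing trees}.

Call a subsequence $a,b,c$ of a word \emph{forbidden} if $c\le a<b$. The
three letters need not be adjacent.

\begin{lem}\label{pattern}
A level function is left increasing if and only if its word has no
forbidden subsequence.
\end{lem}

\begin{proof}
This is clear for $\eps$. Otherwise write the word $w$ as
in~\eqref{split}, and argue by induction on its length.

Suppose that $w$ has no forbidden subsequence. Then no $w_i$ has one, so
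the levels on each $T_i$ are left increasing. If $a$ is a letter of
$w_i$ and $c$ is a letter of $w_j$ with $i<j$, then $a<c$, since
otherwise $a,M,c$ would be forbidden.

Conversely, suppose that the level function is left increasing and that
$a,b,c$ is forbidden. As $c\le a<b\le M$, the letters $a$ and $c$ lie in
factors $w_i$ and $w_j$, with $i\le j$. The inequality $c\le a$ forces
$i=j$. Then the whole subsequence lies in $w_i$, contrary to the
induction hypothesis.
\end{proof}

Let $T/U$ be the tree obtained by grafting $T$ on the leftmost leaf of
$U$. Thus $T/\eps=T$ and
$T/\bigvee(U_0,\ldots,U_m)=\bigvee(T/U_0,U_1,\ldots,U_m)$.

\begin{lem}\label{graft}
For all trees $T$ and $U$, we have $\Inc(T/U)=\Inc(T)\astred\Inc(U)$.
Moreover, $\Inc(\bigvee(T_0,\ldots,T_m))$ is reduced if and only if
$T_0=\eps$.
\end{lem}

\begin{proof}
By induction on $U$, the left-to-right list of the branchings of $T/U$
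is that of $T$ followed by that of $U$, and the same holds for the
postorder list of the vertices. This is the first assertion. If
$T_0=\eps$, the word begins with its greatest letter and has no cut.
Otherwise, the tree is the non-trivial product
$T_0/\bigvee(\eps,T_1,\ldots,T_m)$.
\end{proof}

We can now prove~\cite[Theorem~21]{PS08}, with arbitrary coefficients.

\begin{theorem}\label{main}
Over any commutative ring $K$, the left increasing trees span a Hopf
subalgebra $K\LL$ of the cocommutative Hopf algebra
$(\TT_\bullet,\astred,\hat\delta)$ of increasing trees. The map $\Inc$
identifies it with the span of all trees, multiplied by grafting on the
leftmost leaf. As an algebra, it is freely generated by the trees
$\bigvee(\eps,T_1,\ldots,T_m)$. As a Hopf algebra, it is the enveloping
algebra of a free Lie algebra with one generator for each of these
trees.
\end{theorem}

\begin{proof}
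The set $\LL$ contains $\emptyset=\Inc(\eps)$, and is stable under
products by Lemma~\ref{graft}. It is stable under contractions by
Lemma~\ref{pattern}, since deleting letters and packing cannot create a
forbidden subsequence. So $\LL$ is closed, and Lemma~\ref{factor} and
Theorem~\ref{iso} apply. Lemma~\ref{graft} identifies the product and
the generators.
\end{proof}

Finally, let $\PP$ be the set of packed words without repeated letters.
These are the set compositions $(\sigma(1),\ldots,\sigma(n))$ into
singletons, one for each permutation $\sigma$. The set $\PP$ is clearly
closed, and hence so is $\LL\cap\PP$. In $\Inc(T)$, distinct vertices
have distinct levels, and a vertex with $m+1$ incoming edges contributes
$m$ letters. So $\Inc(T)\in\PP$ exactly when $T$ is binary, and
Theorem~\ref{iso} gives:

\begin{cor}
Over any commutative ring, the span $K\PP$ of permutations and the span
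$K(\LL\cap\PP)$ of binary trees are enveloping algebras of free Lie
algebras. Each of the inclusions
$$
  K(\LL\cap\PP)\subseteq K\LL\subseteq\TT_\bullet,
  \qquad
  K(\LL\cap\PP)\subseteq K\PP\subseteq\TT_\bullet
$$
is an embedding of enveloping algebras, induced by an inclusion of sets
of free Lie generators.
\end{cor}

\end{document}
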